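\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\End}{{\rm End}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[Stable bundles and irreducible connections]
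{Stable bundles on curves and irreducible logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

We ask when an irreducible representation of the fundamental group of
a punctured curve is the monodromy of a logarithmic connection on a
stable bundle.

Let $X$ be a smooth connected projective curve of genus $g$ over an
algebraically closed field $k$ of characteristic $0$, let
$\Sigma\subset X(k)$ be finite and non-empty, and let
$$
\nabla: E\longrightarrow \Omega^1_X(\log\Sigma)\otimes E
$$
be a connection on a vector bundle of rank $N$. It is {\it irreducible}
if it preserves no subbundle other than $0$ and $E$. A {\it model} of
$\nabla$ is a vector bundle $E'$ on $X$ with
$E'|_{X-\Sigma}=E|_{X-\Sigma}$ on which $\nabla$ again has logarithmic
poles. Bolibruch \cite{AB} and Kostov \cite{Ko} proved that an
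irreducible connection on $\P^1_\C$ has a trivial model. In arbitrary
genus one has the following.

\begin{thm}[Esnault--Viehweg \cite{EV}]\label{thm:ev}
If $\nabla$ is irreducible and $p\in\Sigma$, then $\nabla$ has a
semistable model of degree $0$ which agrees with $E$ on $X-\{p\}$.
\end{thm}

Esnault and Hertling \cite{EH} showed that irreducibility cannot be
dropped. We prove that, once there are enough poles, the model can be
taken stable and of any degree.

\begin{thm}\label{thm:main}
For $g\geq1$ and $N\geq1$ there is a number $\sigma(g,N)$ with the
following property. Let $\nabla$ be an irreducible logarithmic
connection of rank $N$ on a curve of genus $g$, with
$|\Sigma|\geq\sigma(g,N)$. Then for every $d\in\Z$ it has a model of
degree $d$ which is stable if $g\geq2$, and semistable if $g=1$.
\end{thm}

Nothing is assumed about the curve, the position of the poles or the
local monodromy. Moreover, stability can be replaced by any property of
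the general bundle, except for one class of connections. Write
$\Bun_{N,d}(X)$ for the stack of bundles of rank $N$ and degree $d$.
Say that $\nabla$ is {\it induced} from a connected \'etale covering
$\pi:Y\to X$ of the projective curve if $\nabla|_{X-\Sigma}$ is the
direct image of a connection on $Y-\pi^{-1}(\Sigma)$.

\begin{thm}\label{thm:open}
For every non-empty open substack $\sU\subset\Bun_{N,d}(X)$ there is a
number $\sigma(\sU)$ with the following property. Every irreducible
logarithmic connection of rank $N$ on $X$ with
$|\Sigma|\geq\sigma(\sU)$, which is not induced from an \'etale
covering of degree $>1$, has a model in $\sU$.
\end{thm}

The exception is needed (example \ref{ex:induced}). In theorem
\ref{thm:main} one can neither confine the modification to one point,
nor omit the condition on $|\Sigma|$:

\begin{prop}\label{prop:counter}
Let $k=\C$.
\begin{enumerate}
\item[1)] For every $X$, every $p\in X$ and every $N\geq2$ there is an
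irreducible logarithmic connection of rank $N$, with $p\in\Sigma$, such
that each model which agrees with $E$ on $X-\{p\}$ is a direct sum of
line bundles.
\item[2)] Let $g\geq1$, let $X$ be a double covering of $\P^1$, and let
$\Sigma$ consist of three or four ramification points. For every
$N\geq3$ there is an irreducible logarithmic connection of rank $N$
with no stable model of degree $0$. If $|\Sigma|=3$, it has no stable
model at all, hence no semistable model of degree prime to $N$.
\end{enumerate}
\end{prop}

It is said in passing in the introduction of \cite{EH} that an
irreducible connection has semistable models of every degree. By 2)
this requires a hypothesis, and theorem \ref{thm:main} provides one.
Part 2) also gives $\sigma(g,N)\geq5$ for $g\geq2$ and $N\geq3$. Our
proof yields no explicit upper bound, and we do not know whether five
points always suffice.

Without any further hypothesis, theorem \ref{thm:ev} can still be
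sharpened.

\begin{prop}\label{prop:theta}
If $\nabla$ is irreducible and $p\in\Sigma$, there is a model $E'$ of
degree $0$ which agrees with $E$ on $X-\{p\}$ and satisfies
$$
H^0(X,E'\otimes M)=H^1(X,E'\otimes M)=0
$$
for a general line bundle $M$ of degree $g-1$.
\end{prop}

This vanishing implies semistability, and by Raynaud \cite{Ra} it is a
strictly stronger condition when $g\geq2$.

As in \cite{EV}, models are changed by Gabber's elementary
transformations. In general these have no continuous parameters, in
contrast to the isomonodromic problem studied in \cite{BHH} and
\cite{LL}, where the curve moves. We obtain parameters by letting
$|\Sigma|$ tend to infinity and taking the Zariski closure of the
eigenlines of the residues. Section \ref{sec:inf} shows that the only
obstruction to reaching a general bundle is then a proper subalgebra of
$\sEnd(E)$. Section \ref{sec:alg} explains how the connection allows one
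to remove such subalgebras, and section \ref{sec:proof} carries out the
passage to the limit.

\section{Frames and elementary transformations}\label{sec:frames}

We put $\omega=\Omega^1_X$. For a bundle $E$ we write $E_\eta$ for the
generic fibre, $E_x$ for the fibre at $x$ and $\hat E_x$ for the
completed stalk. The extreme slopes of its Harder--Narasimhan filtration
are $\mu_{\max}(E)$ and $\mu_{\min}(E)$.

A subbundle $G$ of a bundle $H$ with logarithmic connection is
{\it horizontal} if the induced linear map
$\theta_G:G\to (H/G)\otimes\omega(\Sigma)$ is zero. If $\theta_G$ is
non-zero and vanishes on an effective divisor $D$, then
\begin{equation}\label{zeros}
\deg D\leq 2g-2+|\Sigma|+\mu_{\max}(H/G)-\mu_{\min}(G).
\end{equation}
Applying this to the Harder--Narasimhan filtration, as in \cite{EV}, one
finds for every model $E$ of an irreducible connection
\begin{equation}\label{gap}
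\mu_{\max}(E)-\mu_{\min}(E)\leq N(2g+|\Sigma|).
\end{equation}

Fix a local parameter $t$ at each $x\in\Sigma$, and put
$\delta=\nabla_{t\,d/dt}$.

\begin{defn}
Let $R\geq1$. An {\it $R$-frame} of $E$ at $x$ is a basis
$e_1,\dots,e_N$ of $\hat E_x$ such that
$$
\delta e_i\equiv\lambda_ie_i \mod t^R\hat E_x,\qquad \lambda_i\in k,
$$
and such that, for $i\neq j$, the difference $\lambda_i-\lambda_j$ is not
a rational number of absolute value $<R$.
\end{defn}

To {\it raise}, respectively {\it lower}, a set
$I\subset\{1,\dots,N\}$ at $x$ means to replace $e_i$ by $t^{-1}e_i$,
respectively $te_i$, for $i\in I$, leaving $E$ unchanged outside $x$.
The degree changes by $\pm|I|$, and the new bundle depends only on the
lines $ke_i\subset E_x$. If $R\geq2$, it is a model and the new basis is
an $(R-1)$-frame. Raising a single index is Gabber's transformation
(\cite{EV}, section 1).

\begin{lem}\label{frames}
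For $x\in\Sigma$ and $R\geq1$ there is a model which agrees with $E$ on
$X-\{x\}$ and has an $R$-frame at $x$.
\end{lem}

\begin{proof}
The singularity being regular, $\hat E_x[t^{-1}]$ has a basis $f_i$ in
which the matrix of $\delta$ is constant (\cite{PS}, section 3.1). We may
take it in Jordan form, $\delta f_i=\gamma_if_i+\nu_if_{i-1}$. For
$e_i=t^{im}f_i$ one has
$$
\delta e_i=(\gamma_i+im)e_i+\nu_it^me_{i-1}.
$$
For large $m$ the lattice spanned by the $e_i$ defines the model.
\end{proof}

The next statement contains proposition \ref{prop:theta}. Its proof
follows the induction on the degree in \cite{EV}, with a cohomological
choice of the index to be raised.

\begin{prop}\label{start}
Let $\nabla$ be irreducible, $p\in\Sigma$ and $R\geq1$. There is a model
$E'$ of degree $0$ which agrees with $E$ on $X-\{p\}$, has an $R$-frame
at $p$, and satisfies $H^0(E'\otimes M)=0$ for general
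$M\in\Pic^{g-1}(X)$. In particular $E'$ is semistable.
\end{prop}

\begin{proof}
Put $b=Ng+N^2(2g+|\Sigma|)$. We may assume that $E$ has an $(R+b)$-frame
at $p$. Twisting by a multiple of $p$ preserves this, so we may also
assume $-g\leq\mu_{\max}(E)<1-g$. Then $H^0(E\otimes M)=0$ for all
$M\in\Pic^{g-1}(X)$. From $\chi(E\otimes M)=\deg E$ and (\ref{gap}) we
get $-b\leq\deg E\leq0$. It therefore suffices to show the following: if
$\deg E=-h<0$ and $H^0(E\otimes M)=0$ for general $M$, then one can raise
one index at $p$ and keep this vanishing.

For such $M$ one has $h^0(E^*\otimes M^{-1}\otimes\omega)=h$. The
inequality
$$
h^0(E^*\otimes L^{-1}\otimes\omega)<h
$$
holds for $L=M(x)$ with $x$ general. Hence it holds for general
$L\in\Pic^g(X)$, that is, for $L=M(p)$ with $M$ general. So for general
$M$ some section of $E^*\otimes M^{-1}\otimes\omega$ is non-zero on some
$e_i\in E_p$. Let $E'$ be obtained by raising $i$. Then
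$h^1(E'\otimes M)=h-1=-\chi(E'\otimes M)$. Thus $H^0(E'\otimes M)=0$ for
this $M$, and hence for general $M$.
\end{proof}

\section{Transformations at infinitely many points}\label{sec:inf}

There is no connection in this section. By a {\it subalgebra} of
$\sEnd(E)$ we mean a subbundle which contains $1$ and is closed under
composition. Suppose that a decomposition of $E_x$ into lines is given,
and let $\ft_x\subset\End(E_x)$ be the algebra of diagonal matrices. A
subalgebra $A$ is {\it adapted at $x$} if $\ft_x\subset A_x$.

\begin{prop}\label{dense}
Let $E$ be a bundle of rank $N$ on $X$, and let a decomposition of $E_x$
into lines be given for each $x$ in an infinite set $S\subset X(k)$.
Assume that $\sEnd(E)$ is the only subalgebra which is adapted at all
but finitely many points of $S$. Let $d\in\Z$, and let
$\sU\subset\Bun_{N,d}(X)$ be open and non-empty.

Then one obtains a bundle in $\sU$ by raising or lowering one of the
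given lines at each of finitely many distinct points of $S$. These
points can be chosen to have distinct images under a given finite
morphism from $X$ to another curve.
\end{prop}

\begin{proof}
Consider the variety of pairs $w=(x,\epsilon)$, where $x\in X$ and
$\epsilon\in\End(E_x)$ is an idempotent of rank one. Raising at $w$ means
allowing a simple pole at $x$ in the direction ${\rm im}(\epsilon)$.
Lowering at $w$ means taking the sections whose value at $x$ lies in
$\ker(\epsilon)$.

Let $Q$ be the set of projectors of the given decompositions, and let
$W_1,\dots,W_s$ be the components of positive dimension of its Zariski
closure. They contain all but finitely many elements of $Q$, and
$Q\cap W_\alpha$ is dense in $W_\alpha$. Since $Q\to X$ has finite
fibres, each $W_\alpha$ dominates $X$. Let $W_\alpha^\circ$ be the dense
open subset on which $W_\alpha\to X$ is smooth.

Choose indices $\alpha_1,\dots,\alpha_m$, and $m$ signs with sum
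$d-\deg E$. Let $T\subset\prod_\nu W_{\alpha_\nu}^\circ$ be the open set
on which the $m$ points of $X$ are distinct. Raising or lowering
according to the signs gives a family $(E_\tau)_{\tau\in T}$ of bundles
of degree $d$, all with generic fibre $E_\eta$. We call it a
{\it standard family}. Let
$$
C_\tau\subset H^0(X,\sEnd(E_\tau)\otimes\omega)
$$
be the annihilator, under Serre duality, of the image of the
Kodaira--Spencer map at $\tau$. Let $c$ be the minimum of $\dim C_\tau$
over all standard families and all $\tau$. Let
$\sN\subset\sEnd(E)\otimes\omega$ be the subbundle whose generic fibre is
spanned by all the spaces $C_\tau$ of dimension $c$.

\begin{claim}\label{bracket}
Let $\dim C_\tau=c$ and $\varphi\in C_\tau$. Let
$w=(x,\epsilon)\in W_\alpha^\circ$, with $x$ different from the points
occurring in $\tau$. Then
$$
\tr(\epsilon\,\varphi(x))=0\quad\mbox{and}\quad
[\epsilon,\varphi(x)]\in\sN_x .
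$$
\end{claim}

To prove the claim, enlarge the family by raising at
$w'=(x',\epsilon')\in W_\alpha^\circ$ and lowering at
$w''=(x'',\epsilon'')\in W_\alpha^\circ$. This standard family extends to
a neighbourhood $T'$ of $\tau'=(\tau,w,w)$ in
$T\times W_\alpha^\circ\times W_\alpha^\circ$. Indeed, let
$E^+\subset E_\tau(x')$ be the bundle raised at $w'$, and take the kernel
of
$$
E^+\longrightarrow E_\tau(x')|_{x''}
\stackrel{\epsilon''}{\longrightarrow}
{\rm im}(\epsilon'')\otimes\sO(x')|_{x''}.
$$
This map is surjective if $x'\neq x''$, and also if $x'=x''$ and
$\epsilon''\epsilon'\neq0$. So the kernels form a vector bundle $\sE$ on
$X\times T'$. For $w'=w''$ the kernel is $E_\tau$. Hence $\sE$ restricts
to the old family on $T\times\{(w,w)\}$, and $C_{\tau'}\subset C_\tau$.

The cokernel of the Kodaira--Spencer map of $\sE$ thus has fibre
dimension $\leq c$ at $\tau'$. It has fibre dimension $\geq c$ on the
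dense open set $x'\neq x''$. After shrinking $T'$ it is therefore locally
free of rank $c$. It follows that $C_{\tau'}=C_\tau$. By relative
duality, $\varphi$ extends to a section $\Phi$ of
$\sEnd(\sE)\otimes\omega$ whose restriction over each $\rho\in T'$ lies
in $C_\rho$. Away from the points of modification, $\Phi$ is a section of
the pullback of $\sEnd(E)\otimes\omega$. It takes values in $\sN$, since
it does so where $x'\neq x''$.

Trivialize $E$ near $x$, and let $t$ be a local parameter. As
$W_\alpha^\circ\to X$ is smooth, there is a formal arc
$w(u)=(x(u),\epsilon(u))$ through $w$ with $t(x(u))=u$. Let $v_1(u)$ span
${\rm im}(\epsilon(u))$, and let $v_2,\dots,v_N$ be a basis of
$\ker(\epsilon)$. Along the arc $(\tau,w(u),w)$ the bundle $\sE$ has,
near $x$, the basis
$$
\frac{t}{t-u}\,v_1(u),\ v_2,\ \dots,\ v_N .
$$
Modulo $u^2$ it is therefore the image of the constant family under
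$1+u\epsilon/t$ near $x$, and it is constant elsewhere. Its
Kodaira--Spencer class is, up to sign, the class of the principal part
$\epsilon/t$. Since $\varphi\in C_{\tau'}$, we get
$\tr(\epsilon\,\varphi(x))=0$. Furthermore
$$
\Phi\equiv\Big(1+\frac{u\epsilon}{t}\Big)(\varphi+u\psi)
\Big(1-\frac{u\epsilon}{t}\Big)
\equiv\varphi+u\Big(\frac{[\epsilon,\varphi]}{t}+\psi\Big) \mod u^2,
$$
with $\psi$ regular at $x$. So $[\epsilon,\varphi]+t\psi$ is a local
section of $\sN$. Evaluating it at $x$ proves the claim.

Now let $L\subset\sEnd(E)$ be the subbundle with generic fibre
$$
L_\eta=\{\xi\ :\ \tr(\xi\varphi)=0\mbox{ and }[\xi,\varphi]\in\sN_\eta
\mbox{ for all }\varphi\in\sN_\eta\}.
$$
It is closed under the bracket, by the Jacobi identity and the formula
$\tr([\xi,\xi']\varphi)=\tr(\xi[\xi',\varphi])$. For all but finitely
many $x$, the fibre $L_x$ is defined by the same conditions with respect
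to $\sN_x$. The space $\sN_\eta$ is spanned by finitely many $\varphi$ as
in claim \ref{bracket}. So the total space of $L$ contains a dense open
subset of each $W_\alpha$, hence all of $W_\alpha$. Thus
$\ft_x\subset L_x$ for all but finitely many $x\in S$.

A Lie algebra of matrices which contains the diagonal matrices is spanned
by matrix units $e_{ij}$. It is closed under products, because
$e_{ij}e_{jl}$ equals $[e_{ij},e_{jl}]$ for $i\neq l$ and is diagonal for
$i=l$. This applies to infinitely many fibres of $L$, so $L$ is a
subalgebra. By assumption $L=\sEnd(E)$. Therefore $\sN=0$ and $c=0$.

Hence, for some standard family, the map $T\to\Bun_{N,d}(X)$ is smooth at
some point. The stack $\Bun_{N,d}(X)$ is irreducible (\cite{Ho},
appendix), so the inverse image of $\sU$ is a non-empty open subset of
the irreducible variety $T$. Having distinct images under a finite
morphism is another non-empty open condition. Since $Q^m\cap T$ is dense
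in $T$, the proposition follows.
\end{proof}

\section{Adapted subalgebras}\label{sec:alg}

In this section $E$ is a model of an irreducible connection, with a
$2$-frame at every point of $\Sigma$. The frames decompose the fibres
$E_x$ into lines. If $E'$ is obtained by raising or lowering, and
$A\subset\sEnd(E)$ is a subalgebra, then $A'\subset\sEnd(E')$ denotes the
subalgebra with the same generic fibre. Adaptedness of $A'$ refers to the
new frames.

If $A$ is adapted at $x$, then $A_x$ is spanned by the matrix units
$e_{ij}$ with $(i,j)$ in some set $P_x(A)\subset\{1,\dots,N\}^2$.

\begin{lem}\label{degree}
Let $A$ be adapted at $x$, and let $1_I$ be the characteristic function
of $I$. Raising $I$ at $x$ changes the degree of $A$ by
$$
\sum_{(i,j)\in P_x(A)}\big(1_I(i)-1_I(j)\big),
$$
and lowering $I$ changes it by the opposite amount.
\end{lem}

\begin{proof}
Lift the $e_{ii}\in A_x$ to orthogonal idempotents
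$\epsilon_i\in\hat A_x$ with sum $1$, and put $v_i=\epsilon_ie_i$. Let
$v_{ij}$ be the matrix units for the basis $(v_i)$. Each
$\epsilon_i\hat A_x\epsilon_j$ is a saturated submodule of
$\hat\sO_xv_{ij}$. So the $v_{ij}$ with $(i,j)\in P_x(A)$ form a basis of
$\hat A_x$. Since $v_i\equiv e_i$ modulo $t$, the lattice $\hat E'_x$ has
the basis $t^{\mp1_I(i)}v_i$. Hence $\hat A'_x$ has the basis
$t^{\mp(1_I(i)-1_I(j))}v_{ij}$, $(i,j)\in P_x(A)$.
\end{proof}

Let $A$ be adapted at $x$, and let $U\subset\hat E_x$ be a saturated
submodule preserved by $\hat A_x$. Its image in $E_x$ is preserved by
$\ft_x$, so it is spanned by the $e_i$ with $i$ in some set $I(U)$. Thus
$U$ has a basis
\begin{equation}\label{graph}
e_i+t\sum_{j\notin I(U)}\beta_{ji}(t)\,e_j,\qquad i\in I(U).
\end{equation}
We call $U$ {\it transversal} if the matrix $\beta(0)$ is not zero.

\begin{lem}\label{break}
If $U$ is transversal and one raises $I(U)$ at $x$, then $A'$ is not
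adapted at $x$.
\end{lem}

\begin{proof}
The module $t^{-1}U$ is saturated in $\hat E'_x$ and is preserved by
$\hat A'_x$. By (\ref{graph}), its image in $E'_x$ is the graph of
$\beta(0)$ with respect to the new frame. This subspace is not preserved
by the diagonal matrices.
\end{proof}

The next lemma says that this can be done at nearly all points of
$\Sigma$, without making the bundle very unstable. It is essential that
the constant $c$ does not depend on $|\Sigma|$.

\begin{lem}\label{step}
Let $A$ be a subalgebra which is adapted at all but $m$ points of
$\Sigma$. Assume that one of the following holds.
\begin{enumerate}
\item[a)] $A$ preserves a subbundle $F$ with $0\neq F\neq E$.
\item[b)] $A$ commutes with a subalgebra $Z$ which is not horizontal, and
$Z_\eta$ is a field.
\end{enumerate}
There is a number $c$, depending only on $g$, $N$, $m$, $\mu_{\max}(E)$,
$\mu_{\min}(E)$ and $\deg F$, respectively $\deg Z$, a set
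$\Sigma'\subset\Sigma$ with $|\Sigma-\Sigma'|\leq c$, and for each
$x\in\Sigma'$ a set $I_x$, with the following properties.
\begin{enumerate}
\item[1)] $A$ is adapted at each $x\in\Sigma'$, and ceases to be so when
$I_x$ is raised.
\item[2)] Let $S^+,S^-\subset\Sigma'$ be disjoint, with $|S^+|=|S^-|$.
Let $E'$ be obtained by raising $I_x$ at all $x\in S^+$ and lowering
$I_x$ at all $x\in S^-$. Then $\deg E'=\deg E$ and
$\mu_{\max}(E')\leq c$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a number bounded if it is bounded in terms of the data listed. The
extreme slopes of $F$ and $E/F$, respectively of $Z$ and $\sEnd(E)/Z$,
are bounded.

a) Let $A$ be adapted at $x$, and take $U=\hat F_x$ and $I_x=I(U)$. The
residue at $x$ is diagonal, so $\theta_F$ vanishes at $x$. If $U$ is not
transversal, then $U+t^2\hat E_x$ is generated by $t^2\hat E_x$ and the
$e_i$, $i\in I_x$. It is then preserved by $\delta$, and $\theta_F$
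vanishes to order at least $2$.

Since $\nabla$ is irreducible, $\theta_F\neq0$. Let $m'$ be the number of
points at which $A$ is adapted and $U$ is not transversal. Then
(\ref{zeros}) gives
$$
|\Sigma|-m+m'\leq2g-2+|\Sigma|+\mu_{\max}(E/F)-\mu_{\min}(F).
$$
So $m'$ is bounded. Let $\Sigma'$ be the set of points at which $A$ is
adapted and $U$ is transversal. Then 1) is lemma \ref{break}, and 2)
follows from the exact sequence
$$
0\longrightarrow F(S^+-S^-)\longrightarrow E'\longrightarrow E/F
\longrightarrow0 .
$$

b) The curve $Y=\Spec Z$ is integral. Let $\pi:Y\to X$ be the projection,
and write $E=\pi_*V$ with $V$ torsion free. If $A$ is adapted at $x$,
then $Z_x$ commutes with $\ft_x$, so $Z_x\subset\ft_x$. In particular
$\theta_Z$ vanishes at $x$, and $\pi$ is \'etale over $x$. The algebra
$\hat Z_x$ has a basis of orthogonal idempotents $z_y$, $y\in\pi^{-1}(x)$,
and
$$
\hat E_x=\bigoplus_yU_y,\qquad U_y=z_y\hat E_x .
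$$
Each $U_y$ is preserved by $\hat A_x$. If none of them is transversal,
then each $z_y$ is congruent modulo $t^2$ to a constant diagonal matrix.
Then $[\delta,z_y]\equiv0$ modulo $t^2$, and $\theta_Z$ vanishes to order
at least $2$. As in a), this happens at a bounded number of points. Let
$\Sigma'$ consist of the other points at which $A$ is adapted. For
$x\in\Sigma'$ choose $y(x)$ with $U_{y(x)}$ transversal, and put
$I_x=I(U_{y(x)})$. Again 1) is lemma \ref{break}.

In 2) one has $E'=\pi_*(V(D))$, where
$$
D=\sum_{x\in S^+}y(x)-\sum_{x\in S^-}y(x)
$$
is a divisor of degree $0$ on the smooth locus of $Y$. So
$\deg E'=\deg E$. Fix $p\in X$. Since $\chi(\sO_Y)=\chi(Z)$ is bounded,
Riemann--Roch gives a non-zero section of
$\sO_Y(-D)\otimes\pi^*\sO_X(lp)$ for some bounded $l$. As $Y$ is
integral, multiplication by this section embeds $E'$ in $E(lp)$. Hence
$\mu_{\max}(E')\leq\mu_{\max}(E)+l$.
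\end{proof}

\section{The proof of theorems \ref{thm:main} and \ref{thm:open}}
\label{sec:proof}

We prove both theorems in the following more precise form.

\begin{thm}\label{general}
Let $B$ be a scheme of finite type over a field $k_0$ of characteristic
$0$, let $\sX\to B$ be a smooth projective family of connected curves of
genus $g$, and let $\sU\subset\Bun_{N,d}(\sX/B)$ be open. There is a
number $\sigma$ with the following property.

Let $X$ be a geometric fibre, and let $\nabla$ be an irreducible
logarithmic connection of rank $N$ on $X$ with $|\Sigma|\geq\sigma$.
Assume that for each connected \'etale covering $\pi:Y\to X$ from which
$\nabla$ is induced, the identity included, $\sU$ contains the direct
image of some bundle on $Y$. Then $\nabla$ has a model in $\sU$.
\end{thm}

\begin{proof}
Suppose not. For each $n\geq3$ choose a counterexample
$(X_n,\Sigma_n,\nabla_n)$ over an algebraically closed field
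$k_n\supset k_0$, with $|\Sigma_n|\geq n$. By lemma \ref{frames} and
proposition \ref{start}, $\nabla_n$ has a semistable model $E_n^0$ of
degree $0$ with an $n$-frame at every point of $\Sigma_n$.

\smallskip
{\it Step 1. Passage to a limit.} We use ultraproducts in the way
familiar from \cite{DS}. Fix a non-principal ultrafilter on $\N$. The
words ``almost all $n$'' refer to it, and all statements about sequences,
including boundedness, are meant for almost all $n$. The ultraproduct
$$
k=\varinjlim_J\ \prod_{n\in J}k_n,\qquad J\mbox{ in the ultrafilter},
$$
is an algebraically closed field.

By the usual spreading out (\cite{EGA}, \S\S8--9), a finite collection of
$k$-schemes of finite type, coherent sheaves and morphisms comes from a
sequence of such data over the $k_n$, unique for almost all $n$. We call
it the {\it limit} of that sequence. A constructible property holds for
the limit if and only if it holds for almost all $n$. Examples are having
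a given rank or degree, being a subbundle or a subalgebra, being \'etale,
and being integral.

Conversely, a sequence of $k_n$-points of a fixed $k_0$-scheme of finite
type has a limit. So the $X_n$ have a limit $X$, which is a geometric
fibre of $\sX\to B$, and $X(k)$ is the ultraproduct of the $X_n(k_n)$. A
sequence of finite sets $S_n\subset X_n(k_n)$ defines a set
$S\subset X(k)$, which is finite if and only if $|S_n|$ is bounded. In
particular the $\Sigma_n$ define an infinite set $\Sigma$.

Call a sequence of bundles {\it bounded} if the ranks and the extreme
slopes are bounded. Its members are then parametrized by one Quot scheme,
so it has a limit. The limit lies in $\sU$ if and only if almost all
members do. For the same reason, sequences of subbundles of bounded
degree in a bounded sequence have limits, and so do sequences of lines in
the fibres. We do not take a limit of the connections.

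Call a sequence of models $E_n$ {\it admissible} if it is bounded and
$E_n$ is obtained from $E_n^0$ by at most one raising or lowering at each
point. Then $E_n$ has $(n-1)$-frames, and the limit $E$ comes with a
decomposition of $E_x$ into lines for every $x\in\Sigma$. Choose a
subalgebra $A\subset\sEnd(E)$ of minimal rank among those which are
adapted at all but finitely many points of $\Sigma$. Let $Z$ be its
commutant. They are the limits of subalgebras $A_n$ and $Z_n$ of
$\sEnd(E_n)$ of constant degree, and $A_n$ is adapted at all but a
bounded number of points of $\Sigma_n$.

Since $Z_x\subset\ft_x$ for infinitely many $x$, the algebra $Z$ is
commutative. So if $A_\eta$ acts irreducibly on $E_\eta$, Schur's lemma
and the density theorem show that $Z_\eta$ is a field and that
\begin{equation}\label{commutant}
A_\eta=\End_{Z_\eta}(E_\eta).
\end{equation}
In that case $\Spec Z_n$ is integral for almost all $n$.

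\smallskip
{\it Step 2. There is an admissible sequence for which $A_\eta$ acts
irreducibly and $Z_n$ is horizontal for almost all $n$.}

Suppose that there is none. Then for every admissible sequence lemma
\ref{step} applies to $A_n$, with a constant $c$ independent of $n$. We
construct, for every $j\geq0$,
\begin{enumerate}
\item[i)] an admissible sequence $E_n$, and sets $S_n\subset\Sigma_n$ of
points at which $E_n^0$ has not been modified, such that $S$ is infinite;
\item[ii)] distinct subalgebras $A^1,\dots,A^j$ of $\sEnd(E)$, each of
which is adapted at all points of $S$ and fails to be adapted at
infinitely many points of $\Sigma$.
\end{enumerate}

For $j=0$ take $E_n^0$ and $\Sigma_n$. Given the data for $j$, put
$A^{j+1}=A$. By ii) it differs from $A^1,\dots,A^j$. Replace $S_n$ by its
intersection with the set $\Sigma'_n$ of lemma \ref{step}. The tuple
$$
\big(I_x,\ P_x(A_n^1),\ \dots,\ P_x(A_n^{j+1})\big),\qquad x\in S_n,
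$$
takes values in a finite set independent of $n$. So we can shrink $S_n$,
keeping $S$ infinite, until the tuple is constant on $S_n$. Choose three
disjoint subsets $S_n^+$, $S_n^-$, $S'_n$ of $S_n$, each with
$\lfloor|S_n|/3\rfloor$ elements. Let $E'_n$ be obtained by raising $I_x$
on $S_n^+$ and lowering $I_x$ on $S_n^-$.

By lemma \ref{step}, 2), the sequence $E'_n$ is admissible. By lemma
\ref{degree}, the contributions of $S_n^+$ and $S_n^-$ to the degree of
$(A_n^i)'$ cancel, for every $i\leq j+1$. These subalgebras therefore
have limits in $\sEnd(E')$. The limits are distinct, since the generic
fibres of the $A_n^i$ have not changed, and they are adapted at all
points of $S'$. For $i\leq j$, nothing has changed at the points where
$A^i$ was not adapted, as these lie outside $S$. By lemma \ref{step}, 1),
the algebra $(A^{j+1})'$ is not adapted at any point of the infinite set
$S^+$. This gives the data for $j+1$.

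Distinct subbundles have distinct fibres outside a finite set. So for
some $x\in S$ the sets $P_x(A^1),\dots,P_x(A^j)$ are distinct. Hence
$j\leq2^{N^2}$, a contradiction.

From now on we fix a sequence as in step 2.

\smallskip
{\it Step 3. The covering $\pi:Y=\Spec Z\to X$ is \'etale.}

Let $x\in\Sigma_n$. The completion of $Z_n$ at $x$ is an order in a
product of rings $k_n[[t^{1/e}]]$. The connection acts on it by a
derivation extending $t\,d/dt$, and there is only one such derivation.
Hence the eigenvalues of the residue of $Z_n$ at $x$ are non-negative
rational numbers. Since $Z_n$ is a horizontal subbundle of $\sEnd(E_n)$,
they are also of the form $\lambda_i-\lambda_j$. By the definition of a
frame, each of them is $0$ or at least $n-1$.

By the residue theorem, the sum of these eigenvalues over all
$x\in\Sigma_n$ is $-\deg Z_n=-\deg Z$, which does not depend on $n$. So
$\deg Z=0$. The discriminant of $Z$ is a non-zero section of
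$(\det Z)^{-2}$. It has therefore no zeros, and $\pi$ is \'etale.

\smallskip
{\it Step 4. Conclusion.}

For almost all $n$, the curve $Y_n=\Spec Z_n$ is a connected \'etale
covering of $X_n$. Since $Z_n$ is horizontal, $\nabla_n$ is induced from
it. By assumption there is a bundle $G_n$ on $Y_n$ whose direct image
lies in $\sU$. This is an open condition on an irreducible stack, so we
may take $G_n$ with $\mu_{\max}(G_n)-\mu_{\min}(G_n)\leq1$. The sequence
$G_n$ is then bounded. Its limit shows that the open substack $\sU_Y$ of
bundles on $Y$ with direct image in $\sU$ is not empty.

Write $E=\pi_*V$. By (\ref{commutant}) one has $A=\pi_*\sEnd(V)$. If $A$
is adapted at $x\in\Sigma$, then each of the given lines in $E_x$ lies in
one summand $V_y$, $y\in\pi^{-1}(x)$. So we obtain decompositions of
$V_y$ into lines, for $y$ in an infinite subset of $Y(k)$. Let
$H\subset\sEnd(V)$ be a subalgebra which is adapted at all but finitely
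many of these points. Then $\pi_*H\subset A$ is adapted at all but
finitely many points of $\Sigma$. By minimality $\pi_*H=A$, that is,
$H=\sEnd(V)$.

Proposition \ref{dense} now applies to $V$, $\sU_Y$ and $\pi$. Taking
direct images, we obtain a bundle in $\sU$ from $E$ by raising or
lowering one index at each of finitely many distinct points of $\Sigma$.
For almost all $n$, the corresponding operations on $E_n$ give a model of
$\nabla_n$ which lies in $\sU$. This contradicts the choice of
$\nabla_n$.
\end{proof}

Theorem \ref{thm:open} is the case $B=\Spec k$. For theorem
\ref{thm:main} we need the following observation of Beauville \cite{Be},
whose proof we recall. Thanks to step 3, its analogue for ramified
coverings is not required.

\begin{lem}\label{etale}
Let $g\geq1$, and let $\pi:Y\to X$ be a connected \'etale covering whose
degree divides $N$. For every $d$ there is a bundle $V$ on $Y$ such that
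$\pi_*V$ is semistable of rank $N$ and degree $d$, and stable if
$g\geq2$.
\end{lem}

\begin{proof}
Replacing $Y$ by a connected \'etale covering of it, we may assume
$\deg\pi=N$. Let $\tilde Y\to X$ be the Galois closure, and let
$f_1,\dots,f_N:\tilde Y\to Y$ be the morphisms over $X$. For
$V\in\Pic^d(Y)$, the bundle $\pi_*V$ has degree $d$ and pulls back to
$\bigoplus f_i^*V$. So it is semistable.

Let $g\geq2$. No non-trivial translation of the Jacobian of $Y$ preserves
$Y$, so the maps $f_i^*$ on $\Pic^0(Y)$ are distinct. For general $V$ the
$f_i^*V$ are therefore pairwise non-isomorphic. A non-zero subbundle of
$\pi_*V$ of slope $d/N$ then pulls back to the sum of some of them. The
Galois group permutes the summands transitively, so the subbundle is
$\pi_*V$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $k_0=\Q$, and for $B$ an open subset of a Hilbert scheme in which
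all curves of genus $g$ occur. Let $\sU$ be the stable locus if $g\geq2$,
and the semistable locus if $g=1$. By lemma \ref{etale}, the assumption
of theorem \ref{general} always holds. Let $\sigma(g,N)$ be the largest
of the numbers obtained for $0\leq d<N$. The other degrees are reached by
twisting with a multiple of a point of $\Sigma$.
\end{proof}

\section{Existence of connections without stable models}

In this section $k=\C$. Let $N\geq2$, and let $z_1,\dots,z_s\in\P^1$ be
distinct, with $s\geq3$. Choose numbers $\lambda_{\nu i}$, for
$1\leq\nu\leq s$ and $1\leq i\leq N$, with sum zero and such that
\begin{equation}\label{generic}
\sum c_{\nu i}\lambda_{\nu i}\in\Q,\ \ c_{\nu i}\in\Q
\quad\Longrightarrow\quad\mbox{all the $c_{\nu i}$ are equal.}
\end{equation}
There are matrices $\Gamma_\nu$ with eigenvalues $\lambda_{\nu i}$ and
$\sum\Gamma_\nu=0$. Indeed, the diagonal and the spectrum of $\Gamma_s$
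can be prescribed subject only to the trace condition \cite{Mi}. One can
then take $\Gamma_1$ upper triangular, $\Gamma_2$ lower triangular, and
the remaining matrices diagonal. Let $\nabla_0$ be the logarithmic
connection on $\sO_{\P^1}^{\oplus N}$ with these residues.

Let $f:X\to\P^1$ be a morphism of degree $m$ which is totally ramified
over $z_1$. Put
$$
\Sigma=f^{-1}\{z_1,\dots,z_s\},\qquad
(E,\nabla)=f^*(\sO_{\P^1}^{\oplus N},\nabla_0).
$$
By the residue theorem, a horizontal subbundle of rank $r$ has degree
$-\sum c_{\nu i}\lambda_{\nu i}$ with $c_{\nu i}\in\Z$, where $r$ of the
$c_{1i}$ are equal to $m$ and the others are zero. So $\nabla$ is
irreducible by (\ref{generic}).

The models of $\nabla$ are described by the usual correspondence between
parabolic bundles and bundles on ramified coverings (see \cite{Bi}).
Suppose that $f$ is totally ramified at a point $x$ over $z_\nu$, and
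choose formal parameters with $z=t^m$. There is a formal basis $e_i$ at
$z_\nu$ with $\nabla_0e_i=\lambda_{\nu i}\frac{dz}{z}\otimes e_i$. The
vectors $t^ae_i$, $a\in\Z$, are eigenvectors of $\delta$ with distinct
eigenvalues. So every lattice preserved by $\delta$ has a basis
$$
t^{-r_i}z^{b_i}e_i,\qquad b_i\in\Z,\quad 0\leq r_i<m .
$$

Consider a model $E'$ which differs from $E$ only at such points. The
$z^{b_i}e_i$ define a bundle $G$ on $\P^1$. The fibres $G_{z_\nu}$ in
question are filtered by the subspaces $G_\nu^r$ spanned by the basis
vectors with $r_i\geq r$. Then $E'$ is obtained from $f^*G$ by adjoining
the sections $t^{-r}f^*v$, for $0\leq r<m$ and $v(z_\nu)\in G_\nu^r$.
This construction is functorial in the filtered bundle $G$. It takes a
subbundle with the induced filtrations to a subbundle, and
\begin{equation}\label{pardeg}
\deg E'=m\deg G+\sum_\nu\sum_{r\geq1}\dim G_\nu^r .
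\end{equation}

\begin{proof}[Proof of proposition \ref{prop:counter}]
1) Take $z_1=\infty$, and for $f$ a non-constant function whose only pole
is $p$. A model which agrees with $E$ on $X-\{p\}$ comes from a bundle
$G$ with a filtration in one fibre. Split $G$ into line bundles. The
image of ${\rm Aut}(G)$ in $GL(G_{z_1})$ contains a group of all
invertible triangular matrices for this splitting. By the Bruhat
decomposition, the splitting can be chosen compatible with the
filtration. So $E'$ is a direct sum of line bundles.

2) Take for $f$ the double covering, with $\{z_1,\dots,z_s\}=f(\Sigma)$.
Every model $E'$ comes from a bundle $G$ with subspaces
$G_\nu^1\subset G_{z_\nu}$, say of dimension $u_\nu$.

Let $s=3$. The sheaf of endomorphisms of $G$ which preserve the subspaces
has Euler characteristic
$$
N^2-\sum_{\nu=1}^3u_\nu(N-u_\nu)\geq\frac{N^2}{4}>1 .
$$
Hence $E'$ has a non-scalar endomorphism, and it is not stable.

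Let $s=4$ and $\deg E'=0$. Let $C\to\P^1$ be the double covering branched
at $z_1,\dots,z_4$, with involution $\iota$. The same filtered bundle $G$
defines a bundle $E_C$ on the elliptic curve $C$, on which $\iota$ acts.
By (\ref{pardeg}) it has degree $0$, so by Atiyah's classification
\cite{At} it contains a line subbundle $L$ of degree $\geq0$. The
saturation of $L+\iota L$ has rank at most $2$ and degree $\geq0$. Being
invariant under $\iota$, it comes from a subbundle of $G$. By
(\ref{pardeg}), the corresponding subbundle of $E'$ has the same degree.
Since $N\geq3$, the bundle $E'$ is not stable.
\end{proof}

Finally, induced connections have to be excluded in theorem
\ref{thm:open}, however large $\Sigma$ is.

\begin{ex}\label{ex:induced}
Let $g\geq2$, let $\pi:Y\to X$ be a connected \'etale covering of degree
$N\geq2$, and let $\Sigma\neq\emptyset$ be any finite set. Choose a form
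$\alpha$ on $Y$ with simple poles along $\pi^{-1}(\Sigma)$, whose
residues satisfy (\ref{generic}). As above, $\pi_*(\sO_Y,d+\alpha)$ is
irreducible, and each of its models is of the form $\pi_*\sO_Y(D)$ with
$D$ supported on $\pi^{-1}(\Sigma)$. Direct images of line bundles depend
on at most $N(g-1)+1$ parameters, whereas stable bundles depend on
$N^2(g-1)+1$. So there is a non-empty open substack of $\Bun_{N,d}(X)$,
independent of $\Sigma$, which contains no model.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AB} Anosov, D. V.; Bolibruch, A. A.: The Riemann-Hilbert
Problem, Aspects of Mathematics {\bf E22}, Vieweg (1994).
\bibitem{At} Atiyah, M. F.: Vector bundles over an elliptic curve, Proc.
London Math. Soc. {\bf 7} (1957), 414--452.
\bibitem{Be} Beauville, A.: On the stability of the direct image of a
generic vector bundle, preprint (2000).
\bibitem{Bi} Biswas, I.: Parabolic bundles as orbifold bundles, Duke
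Math. J. {\bf 88} (1997), 305--325.
\bibitem{BHH} Biswas, I.; Heu, V.; Hurtubise, J.: Isomonodromic
deformations of logarithmic connections and stability, Math. Ann.
{\bf 366} (2016), 121--140. See \cite{LL} for a correction.
\bibitem{DS} van den Dries, L.; Schmidt, K.: Bounds in the theory of
polynomial rings over fields. A nonstandard approach, Invent. Math.
{\bf 76} (1984), 77--91.
\bibitem{EH} Esnault, H.; Hertling, C.: Semistable bundles on curves and
reducible representations of the fundamental group, Internat. J. Math.
{\bf 12} (2001), 847--855.
\bibitem{EV} Esnault, H.; Viehweg, E.: Semistable bundles on curves and
irreducible representations of the fundamental group, Contemp. Math.
{\bf 241} (1999), 129--138.
\bibitem{EGA} Grothendieck, A.: \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie, Publ. Math. IHES {\bf 28} (1966).
\bibitem{Ho} Hoffmann, N.: Moduli stacks of vector bundles on curves and
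the King--Schofield rationality proof, Progr. Math. {\bf 282} (2010),
133--148.
\bibitem{Ko} Kostov, V. P.: Fuchsian linear systems on $\C\P^1$ and the
Riemann-Hilbert problem, C. R. Acad. Sci. Paris {\bf 315} (1992),
143--148.
\bibitem{LL} Landesman, A.; Litt, D.: Geometric local systems on very
general curves and isomonodromy, J. Amer. Math. Soc. {\bf 37} (2024),
683--729.
\bibitem{Mi} Mirsky, L.: Matrices with prescribed characteristic roots
and diagonal elements, J. London Math. Soc. {\bf 33} (1958), 14--21.
\bibitem{PS} van der Put, M.; Singer, M. F.: Galois Theory of Linear
Differential Equations, Grundlehren {\bf 328}, Springer (2003).
\bibitem{Ra} Raynaud, M.: Sections des fibr\'es vectoriels sur une
courbe, Bull. Soc. Math. France {\bf 110} (1982), 103--125.
\end{thebibliography}

\end{document}
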